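# Finite-Range Dissipation Cannot Rapidly Prepare a Pure Quantum Hall State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engineered dissipation can steer a lattice gas into a pure many-body state from any initial condition. For Chern insulators this strategy conflicts with locality, but the known no-go theorems concern master equations that are quadratic in the fermions. Here we show that interactions do not remove the conflict. We consider translation-invariant, finite-range Lindblad equations with finite-dimensional sites and a dark state of definite particle number. If that state has a non-zero Hall conductance, the preparation time grows at least linearly with the side of the system. The Hamiltonian, the jump operators and the target may all be interacting, and nothing is assumed about commutativity or edge spectra.

---

A suitably designed environment can drive a quantum gas into a chosen pure state, called a dark state [1,2]. This works with short-range couplings for one-dimensional topological superfluids [3]. In two dimensions, the review by Goldman, Budich and Zoller [4] points to an obstruction: exponentially localized jump operators fail to produce a dark state with non-zero Chern number [5,6].

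That statement concerns jump operators that are linear in the fermion fields and form a Wannier-like basis. Goldstein [7] located the precise boundary in this quadratic setting. Overcomplete sets of exponentially localized jump operators do prepare Chern insulators at a size-independent rate (see also [8,9]), whereas quadratic master equations of finite range cannot. His proof rests on the triviality of exactly flat bands [10,11].

Much less is known with interactions. The Hall conductance vanishes for commuting-projector Hamiltonians [12,13]. Bachmann, Du and Fraas [14] recently raised the same question for frustration-free Hamiltonians, and treated free fermions. The light-cone argument that slows the preparation of topological order [15] does not apply to Chern insulators, which can be created quickly together with a time-reversed partner that is then discarded [16]. To our knowledge, rapid preparation by interacting jump operators has not been excluded.

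This article excludes it. We first state the result and convert fast relaxation into a strictly local circuit. We then thread a magnetic flux through the system and show that an exact dark state survives. Finally, we show that the charge fluctuations of this state are incompatible with Laughlin pumping. We close with consequences and limitations.

## The dissipative toolbox

Each site $x$ of a square lattice represents a unit cell, with a finite-dimensional Hilbert space and an integer-valued particle number $q_x$. It contains either spins (for instance bosons of bounded occupancy), or fermion modes whose total occupation is $q_x$. We write $Q_Y=\sum_{x\in Y}q_x$, and call an operator *neutral* if it conserves the total number. Observables evolve with

$$
\mathcal L(O)=i[H,O]+\sum_j\Big(L_j^\dagger OL_j-\tfrac12\{L_j^\dagger L_j,O\}\Big). \tag{1}
$$

The terms of $H$ and the jump operators $L_j$ are the lattice translates of finitely many finitely supported operators. They need not conserve particle number. For fermions, $H$ is even and each $L_j$ is even or odd.

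**Standing assumption.** On every rectangular torus with sufficiently large sides there is a unit vector $\psi$ of definite particle number with

$$
L_j\psi=0\ \text{ for all } j,\qquad H\psi\propto\psi. \tag{2}
$$

The vector $\psi$ need not be an eigenvector of the individual terms of $H$. The *preparation time* $\tau(R)\le\infty$ is the first time at which every initial state on the $R\times R$ torus has reached $\langle\psi|\rho(t)|\psi\rangle\ge1/2$.

We use the following expression for the Hall conductance of a translation-invariant state $\omega$ of the plane. A *boundary operator* for a half-plane $Y$ is a formal sum $K$ of Hermitian local terms attached to its boundary, with tails decaying faster than any power, such that $\omega([Q_Y,O])=\omega([K,O])$ for all local $O$. If $K^x$ and $K^y$ belong to the right and upper half-planes, we set

$$
\sigma=2\pi i\,\omega([K^y,K^x]). \tag{3}
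$$

The sum converges absolutely. It does not depend on the choice of either operator, since that operator can be replaced by its $Q_Y$ term by term. Every gapped ground state of a local, number-conserving Hamiltonian has boundary operators, and (3) is then its Kubo Hall conductance in units of $e^2/h$, up to an orientation sign [17,18]. For a filled band it is the Chern number.

> **Theorem.** Assume (2) and $\liminf_{R\to\infty}\tau(R)/R=0$. Then the dark states converge locally to a state $\omega$ that has exponentially decaying correlations, admits boundary operators, and satisfies $\sigma=0$.
>
> In particular, if the dark states converge to a gapped ground state with non-zero Hall conductance, there is $c>0$ such that $\tau(R)\ge cR$ for all large $R$.

Below, $C$ and $c$ are positive constants that may change from line to line. Let $\mathbb E_X$ be the normalized partial trace over $X$, tensored with the identity on $X$, and put

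$$
\delta_X(O)=\|O-\mathbb E_XO\|,\qquad\text{so that}\qquad \delta_{X\cup X'}\le\delta_X+\delta_{X'}.
$$

Operator-norm bounds on maps are understood to hold in the presence of spectator systems.

We use the Lieb–Robinson bounds for open systems [19]. Let $\Psi$ be a possibly time-dependent, finite-range Lindblad evolution of duration $t$, and let $X^d$ be the $d$-neighbourhood of $X$. Then

$$
\|(1-\mathbb E_X)\,\Psi\,\mathbb E_{X^d}\|\le C|X|e^{Ct-cd}. \tag{4}
$$

The same expression bounds the change of $\Psi$, on operators supported in $X$, when the generator is modified outside $X^d$.

For fermions, $\mathbb E_X$ is the trace-preserving conditional expectation onto the modes outside $X$, and we multiply each odd $L_j$ by the total parity. This leaves the evolution of even observables unchanged and makes (1) local on odd ones. Bounds for odd operators follow from those for even operators after multiplication by a spectator Majorana mode.

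## From fast relaxation to a local circuit

Assume the hypothesis of the theorem, and let $\Pi=|\psi\rangle\langle\psi|$ on the $R\times R$ torus. The positive operator $e^{\tau\mathcal L}(1-\Pi)$ has norm at most $1/2$ and annihilates $\psi$, so it is bounded by $(1-\Pi)/2$. Iterating, we find a sequence $R\to\infty$ and times $T=o(R)$ with

$$
\|e^{T\mathcal L}(1-\Pi)\|=o(1). \tag{5}
$$

Let $\mathcal H=i[H,\cdot\,]$. The channel $\Psi=e^{T\mathcal L}e^{-T\mathcal H}$ also satisfies (5). It is the purely dissipative evolution with jump operators $L_j(t)=e^{t\mathcal H}L_j$, $0\le t\le T$. We write $\Psi_Z$ for the channel obtained by keeping all of $H$ but only the jump operators attached to sites of a region $Z$.

We first show that this dynamics forgets local information, also in much larger systems. The link between mixing and local indistinguishability goes back to Ref. [20].

**Lemma 1.** *Let $D$ be a square of side $w=\lfloor R/10\rfloor$, and $D_m$ the concentric square of side $mw$. If $D_9\subset Z$, then $\|(1-\mathbb E_D)\Psi_Z\|=o(1)$, uniformly in $Z$ and over all tori with sides at least $R$.*

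*Proof.* For any state $\rho_0$, set $\rho=\rho_0\circ\Psi_Z$ and $\rho'=\rho_0\circ\mathbb E_D\circ\Psi_Z$. We must show that these states are close. For fermions, take $\rho_0$ even and order the modes so that $D_3\subset D_7$ are initial tensor factors.

By (4), $\rho$ and $\rho'$ agree outside $D_3$ up to $o(1)$. Uhlmann's theorem gives purifications and a unitary $U$, acting on $D_3$ and the purifying system, with $\langle\rho'|U|\rho\rangle=1-o(1)$. By (4) and (5), both states also agree on $D_7$, up to $o(1)$, with the dark state $\psi$ of the $R\times R$ torus.

Let $\Xi$ be the dissipative evolution with jump operators $L_j(t)$, $j\in D_5$, truncated to $D_7$. The truncation error is exponentially small in $R$. The no-jump Kraus operator of $\Xi$ therefore fixes $\psi$ up to $o(1)$. Being a contraction supported in $D_7$, it also fixes $|\rho\rangle$ and $|\rho'\rangle$ up to $o(1)$. The other Kraus operators have total weight $o(1)$ on these vectors, so

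$$
\langle\rho'|\Xi(U)|\rho\rangle=1-o(1).
$$

By (4), $\Xi(U)$ is within $o(1)$ of $\Psi(U)$ computed on the $R\times R$ torus. By (5) and the Cauchy–Schwarz inequality, the latter is within $o(1)$ of $\langle\psi|U|\psi\rangle$, a contraction acting on the purifying system alone. Hence $\rho$ and $\rho'$ have fidelity $1-o(1)$. ∎

The next lemma removes all tails while preserving the dark state exactly.

**Lemma 2.** *For every $\varepsilon>0$ there are an integer $r$ and a circuit $\Phi=\Lambda_1\Lambda_2\Lambda_3$ with the following properties. Each layer is a product of translates $\Gamma_B$ of one channel, on boxes $B$ of side $r/3$ that tile the plane periodically.*

*(a) $\Gamma_B$ commutes with $U(1)$ rotations. There are a neutral projector $P_B$ and a neutral contraction $M_B$ on $B$ such that, for all $O$,*

$$
\Gamma_B(O)P_B=M_BOP_B,\qquad M_BP_B=P_BM_B=P_B. \tag{6}
$$

*On large tori, $P_B\psi=\psi$.*

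*(b) Tile the plane by $r\times r$ squares, called blocks. Each block $b$ satisfies $\|(1-\mathbb E_b)\Phi\|\le\varepsilon$. This remains true if any gates not contained in the $3\times3$ blocks around $b$ are deleted.*

*Proof.* We first amplify Lemma 1 by an iteration of Dobrushin type [21]. Tile a large torus by squares of side $w$, and measure distances $|D-D'|$ in tiles, in the maximum norm. Write $O$ as the sum of $O-\mathbb E_{D_3}O$, the differences $\mathbb E_{D_{2m+1}}O-\mathbb E_{D_{2m+3}}O$ for $m\ge1$, and a term acting only on spectators. Apply Lemma 1 to the first term and (4) to the differences. Whenever $D_9\subset Z$, this gives

$$
\delta_D(\Psi_ZO)\le o(1)\sum_{D'}e^{-|D-D'|}\,\delta_{D'}(O).
$$

Fix $R$ so large that the prefactor times $\sum_{D'}(2/e)^{|D-D'|}$ is at most $1/2$. From now on $T$ and $w$ are constants. Induction on $n$ yields

$$
\delta_D(\Psi_Z^nO)\le2^{1-\min(n,d)}\|O\|, \tag{7}
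$$

where $d$ is the distance from $D$ to the nearest tile $D'$ with $D'_9\not\subset Z$.

Next we localize the jump operators. Finite range implies $\|\mathcal H^mL_j\|\le C^{m+1}m!$. Thus $e^{z\mathcal H}L_j$ is analytic and bounded in a strip around the real axis, uniformly in the system size. Compose it with a conformal map from the unit disc onto the strip, fixing $0$, and truncate the Taylor series at order $n$. This approximates $L_j(t)$ on $[0,T]$, with error $Ce^{-cn}$, by a linear combination of the operators $\mathcal H^mL_j$, $m\le n$. These have range at most $Cn$, and they annihilate $\psi$ exactly by (2).

Let $B$ have side $3n^2$. Let $Z$ be $B$ with a margin of width $Cn$ removed, so that the above operators with $j\in Z$ lie in $B$. Replace each $L_j(t)$ in $\Psi_Z^n$ by its approximation, and average the resulting channel over $U(1)$ rotations. This defines $\Gamma_B$.

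Let $P_B$ project onto the common kernel of the $\mathcal H^mL_j$, with $m\le n$ and $j\in Z$, and of all their rotations. Since $\psi$ has definite particle number, $P_B\psi=\psi$. The no-jump Kraus operator and its adjoint fix the range of $P_B$, and all other Kraus operators annihilate it. So (6) holds, with $M_B$ the rotation average of the adjoint no-jump operator.

For large $n$, Eqs. (7) and (4) give, for sites $x\in B$,

$$
\begin{aligned}
\delta_x(\Gamma_BO)&\le e^{-cn}\|O\| &&\text{if }\operatorname{dist}(x,B^c)\ge Cn,\\
\delta_x(\Gamma_BO)&\le 2\sum_{|y-x|\le Cn}\delta_y(O)+e^{-cn}\|O\| &&\text{in general.}
\end{aligned}
$$

The same bounds hold for a whole layer, because its other gates commute with $\mathbb E_x$.

Shift the three layers by $0$, $n^2$ and $2n^2$ along the diagonal. Each coordinate of a site is close to the grid lines of at most one layer. Hence every site lies at distance at least $n^2/3$ from the grid of some layer. Use the first bound for that layer and the second for the layers to its left. We obtain $\|(1-\mathbb E_x)\Phi\|\le\mathrm{poly}(n)e^{-cn}$, using only gates that come within distance $2Cn$ of $x$. Summing over a block of side $r=9n^2$ proves (b). ∎

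We fix a sufficiently small numerical $\varepsilon$ and the corresponding circuit. One application of $\Phi$ enlarges supports by less than $r$. From now on, a vector is called *dark* in a region if it is fixed by all $P_B$ in that region. By (6), the corresponding gates preserve its expectation values.

## Artificial gauge fields for the circuit

Consider a large $\ell\times W$ torus whose sides are multiples of $r$. We thread a flux $\theta\in\mathbb C$ through the cycle of length $\ell$ by conjugating $\Gamma_B$, $P_B$ and $M_B$ with

$$
g_B=\exp\Big(\frac{i\theta}{\ell}\sum_{x\in B}x_1q_x\Big). \tag{8}
$$

By Lemma 2(a), the origin of $x_1$ in each box is immaterial. For real $\theta$, this is an on-site gauge transformation in any region that does not wind around the torus. Therefore (6) and Lemma 2(b) persist. The shift $\theta\to\theta+2\pi$ is conjugation by a fixed on-site unitary.

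Let $\theta$ be real. If $O$ acts trivially on the nine blocks $b'$ around $b$, then $\Phi O$ acts trivially on $b$. Hence $\delta_b(\Phi O)\le\varepsilon\sum_{b'}\delta_{b'}(O)$ for all $O$, and

$$
\delta_b(\Phi^tO)\le2(9\varepsilon)^t\|O\|. \tag{9}
$$

This uses only the gates within $t$ blocks of $b$. Summing over $b$ shows that $\Phi^tO$ converges to a scalar $\omega_\theta(O)$. If $O$ is supported on $m$ blocks, then

$$
\|\Phi^tO-\omega_\theta(O)\|\le Cm\,2^{-t}\|O\|. \tag{10}
$$

For supports more than $2tr$ apart, $\Phi^t(OO')=\Phi^t(O)\Phi^t(O')$. So correlations in $\omega_\theta$ decay exponentially, with a prefactor linear in the size of the supports.

At $\theta=0$ these estimates also hold on cylinders and in the plane. By (10), all the dark states (2) converge locally to the same planar state $\omega$. It is translation invariant, because translates of $\psi$ also satisfy (2).

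For complex flux we use the submultiplicative norm

$$
\|O\|_{\rm w}=\inf\Big\{\sum_S2^{|S|}\|O_S\|\ :\ O=\sum_SO_S\Big\},
$$

where $O_S$ is supported on the set of blocks $S$.

**Lemma 3.** *There is $\kappa>0$, independent of $\ell$ and $W$, such that $\omega_\theta$ extends analytically to $|\mathrm{Im}\,\theta|\le2\kappa\ell$, with*

$$
|\omega_\theta(O)|\le2\|O\|_{\rm w},\qquad \|\Phi^tO-\omega_\theta(O)\|_{\rm w}\le3\cdot2^{-t}\|O\|_{\rm w}. \tag{11}
$$

*Proof.* Let $\Delta_S=\prod_{b\in S}(1-\mathbb E_b)\prod_{b\notin S}\mathbb E_b$. These maps sum to the identity, and $\Delta_SO$ is supported on $S$. Choose at least $|S|/81$ blocks of $S$ at mutual distance at least five blocks.

For each chosen $b$, let $\Phi_b$ consist of the gates in its $3\times3$ neighbourhood and, recursively, all overlapping gates to their left. Each $\Phi_b$ lies in $5\times5$ blocks. They therefore have disjoint supports, and $\Phi=(\prod_b\Phi_b)\Phi_{\rm rest}$.

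Each $\Phi_b$ has a bounded number of gates, and these differ by $O(\kappa)$ from the gates at $\mathrm{Re}\,\theta$. Thus $\|(1-\mathbb E_b)\Phi_b\|\le2\varepsilon$ for small $\kappa$. If $O$ is supported on $S_0$, at most $C|S_0|$ gates of $\Phi_{\rm rest}$ act on it. Consequently

$$
\|\Delta_S\Phi O\|\le e^{C\kappa|S_0|}\,\eta^{|S|}\|O\|,\qquad \eta=2(2\varepsilon)^{1/81}. \tag{12}
$$

The exponential factor is absent for real $\theta$.

Only subsets of at most $9|S_0|$ fixed blocks contribute. For small $\varepsilon$ and $\kappa$,

$$
\sum_{S\ne\emptyset}2^{|S|}\|\Delta_S\Phi O\|\le e^{C\kappa|S_0|}\big[(1+2\eta)^{9|S_0|}-1\big]\|O\|\le\tfrac12\,2^{|S_0|}\|O\|.
$$

So, for any $O$, the operator $\Phi O$ is a scalar of modulus at most $\|O\|_{\rm w}$ plus a remainder of weighted norm at most $\frac12\|O\|_{\rm w}$. Iteration gives (11), and uniform convergence gives analyticity. ∎

## Exact dark states at arbitrary flux

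A flux might frustrate the constraints $P_B$. Locality bounds the frustration only by $e^{-c\ell}$, which is too weak for our purpose. We now show that it vanishes exactly on an elongated torus. From here on, $W$ is a multiple of $2r$ with $W=\ell^{3/2}+O(1)$.

**Lemma 4.** *For large $\ell$ and every real $\theta$, there is a unit vector $\psi_\theta$ that is dark on the whole $\ell\times W$ torus with flux $\theta$.*

We view the state on an infinite cylinder as a finitely correlated state [22], and close it into a ring with a twist. The main task is to prove that the result is non-zero even though $\ell\ll W$.

*Proof.* Take a half-infinite cylinder of circumference $W$, without flux, and number its columns of blocks $1,2,\dots$. For fermions, apply a Jordan–Wigner transformation column by column.

Let $P^{(n)}$ project onto the vectors that are dark in the first $n$ columns. It is non-zero, by (2) on long tori. Let $\mathcal V$ be the space of local operators modulo the null space of the seminorm

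$$
\|[X]\|=\lim_{n\to\infty}\|P^{(n)}XP^{(n)}\|.
$$

Then $[1]\ne0$. By (6), gates contained in the half-cylinder do not change the class $[X]$.

*The space $\mathcal V$ is finite-dimensional.* Let $X$ be supported in the first $n$ columns. Apply the circuit restricted to the half-cylinder $t=\lfloor n/2\rfloor$ times, and then apply $\mathbb E$ to all columns beyond $t$. This halves the support and does not increase the operator norm. By (9), it changes the class by at most $2nW(9\varepsilon)^t\|X\|$.

Repeating, we reach the first $a=\lceil C\log W\rceil$ columns with total error at most $\|X\|/4$. Every class of norm at most $1$ has a representative $P^{(n)}XP^{(n)}$ of operator norm at most $2$. Applying the procedure successively to the errors, we obtain an exact representative in the first $a$ columns, of norm at most $4$. In particular,

$$
\log\dim\mathcal V\le CW\log W. \tag{13}
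$$

*The transfer operator has non-zero trace.* For $O$ on $m$ columns, define $E_O[X]=[O\otimes X]$, where $X$ is shifted by $m$ columns. This is well defined, $\|E_O\|\le\|O\|$, and $E_OE_{O'}=E_{O\otimes O'}$. Let $E$ be the map belonging to the identity on one column, restricted to classes of neutral operators. For these operators the spin and fermion shifts coincide.

If $X^{(t)}$ denotes $X$ shifted by $t$ columns, then $E^t[X]=[\Phi^tX^{(t)}]$. By (10), $E$ has a simple eigenvalue $1$, and all its other eigenvalues have modulus at most $1/2$. In view of (13), we also need to know that most of them are much smaller.

Group the blocks into rectangles with sides between $t$ and $2t$ blocks. By (9), $\Phi^t$ satisfies Lemma 2(b) for these rectangles, with $\varepsilon$ replaced by $8t^2(9\varepsilon)^t$. The proof of (12) applies to it, and gives $\eta\le1/(2W)$ for a suitable $t=\lceil C\log W\rceil$.

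For the representatives found above, $\Phi^tX^{(t)}$ meets at most $W$ rectangles. Discard its components $\Delta_S$ with $|S|>k=\lceil\sqrt W\rceil$. It follows that $E^t$ maps the unit ball to within $\zeta=4\cdot2^{-k}$ of a subspace of dimension at most $d$, where

$$
\log d\le C\sqrt W\log^2W.
$$

We turn this into an eigenvalue bound by the volume argument of Carl and Triebel [23]. The image of the unit ball is covered by $(5/\zeta)^{2d}$ balls of radius $2\zeta$. Order the eigenvalues $\lambda_i$ of $E$ by decreasing modulus. If there are more than $2d$, restrict to an invariant subspace carrying the first $2d$, and double the radii to place the centres in that subspace. Comparing volumes in real dimension $4d$ gives

$$
|\lambda_{2d}|^{4dt}\le(5/\zeta)^{2d}(4\zeta)^{4d},\qquad\text{so}\qquad|\lambda_{2d}|^t\le9\sqrt\zeta .
$$

With $n=\ell/r$, we conclude that

$$
|\operatorname{Tr}E^n-1|\le2d\cdot2^{-n}+\dim\mathcal V\cdot(9\sqrt\zeta)^{n/t}\longrightarrow0. \tag{14}
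$$

Both terms tend to zero because $\sqrt W\log^2W=o(\ell)$.

*Closing the ring.* Let $\mathcal R_\theta$ denote the $U(1)$ rotation, on operators and on $\mathcal V$. Define an operator $\varrho_\theta$ on $n$ columns by

$$
\varphi_\theta(O)=\operatorname{Tr}(\varrho_\theta O)=\operatorname{Tr}_{\mathcal V}(E_O\mathcal R_\theta).
$$

It is a trigonometric polynomial in $\theta$. The $\theta$-average of its trace is $\operatorname{Tr}E^n$, so by (14) it is not identically zero.

For a box within the $n$ columns, $E_{O(1-P_B)}=0$ for all $O$. Therefore $(1-P_B)\varrho_\theta=0$. Moreover, $\mathcal R_\theta E_O=E_{\mathcal R_\theta O}\mathcal R_\theta$, and cyclicity of the trace gives

$$
\varphi_\theta(O_1\otimes\cdots\otimes O_n)=\varphi_\theta(O_2\otimes\cdots\otimes O_n\otimes\mathcal R_\theta O_1).
$$

Thus the range of $\varrho_\theta$ is also fixed by the projectors that cross the seam between columns $n$ and $1$, with their part in column $1$ rotated by $-\theta$. Up to the sign of $\theta$, these constraints are gauge equivalent to (8).

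The projectors are neutral. Hence some fixed particle-number sector contains a dark vector for all but finitely many $\theta$ modulo $2\pi$, and by compactness for all $\theta$. For fermions, undoing the Jordan–Wigner transformation in that sector only shifts $\theta$ by $0$ or $\pi$. ∎

By (10), the state of $\psi_\theta$ is $\omega_\theta$. The vector is therefore unique up to a phase. We choose it smoothly, with $\langle\psi_\theta|\psi_\theta'\rangle=0$, where a prime denotes $\partial_\theta$.

## Probing topology with charge fluctuations

We now construct boundary operators that are analytic in the flux. They play the role of the quasi-adiabatic generators of Ref. [17]. Take a straight cut with the region $Y$ on one side. For each box crossing it, set

$$
j_B=(1-M_B)Q_{B\cap Y}+\text{h.c.}
$$

at zero flux, and conjugate by $g_B$ at other fluxes. Let $J_i$ be the sum of the $j_B$ in layer $i$, and define

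$$
K=\sum_{t\ge0}\Phi^t\big(J_1+\Lambda_1J_2+\Lambda_1\Lambda_2J_3\big). \tag{15}
$$

For real $\theta$, each local term has zero expectation, by Lemma 4 and (6). By analyticity this holds throughout the strip. Equation (11) then bounds the weighted norm of each local term of order $t$ by $C2^{-t}$.

Let $Y=\{0\le x_2<W/2\}$, $Q=Q_Y$ and $\bar q(\theta)=\omega_\theta(Q)$. Let $K_-$ and $K_+$ be (15) for the lower and upper boundaries of $Y$, truncated to $t<W/(10r)$. Their supports are separated by at least $cW$, and

$$
\|K_\pm\|_{\rm w}\le C\ell\qquad(|\mathrm{Im}\,\theta|\le2\kappa\ell). \tag{16}
$$

In the rest of this section $\theta$ is real. The symbol $\simeq$ means equality up to $O(e^{-cW})$.

Let $M_i$ be the product of the $M_B$ in layer $i$, and $M=M_1M_2M_3$. Equation (6) gives

$$
\Lambda_i(O)\psi_\theta=M_iO\psi_\theta,\qquad j_B\psi_\theta=[Q_{B\cap Y},M_B]\psi_\theta .
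$$

Summed over both cuts, the bracket in (15) therefore acts on $\psi_\theta$ as $(1-M)Q$. The sum over $t$ telescopes, and (10) yields

$$
(Q-K_--K_+)\psi_\theta\simeq\bar q\,\psi_\theta. \tag{17}
$$

Taking $\ell\to\infty$ at $\theta=0$ shows that (15) is a boundary operator for $\omega$. The same argument applies to vertical cuts.

The vertical cuts also generate the flux dependence. Differentiate $M_i\psi_\theta=\psi_\theta$ using (8). This gives $(1-M_i)\psi'_\theta=(i/\ell)\sum J_i\psi_\theta$, with the sum over the $\ell$ vertical cuts. Since $M^t\to|\psi_\theta\rangle\langle\psi_\theta|$ by (10), the same telescoping gives

$$
\psi'_\theta=iG\psi_\theta,\qquad\|G\|\le CW,
$$

where $G$ is the average of (15) over the vertical cuts. Differentiating $\omega_\theta(K_-)=0$, we find

$$
F(\theta):=-\omega_\theta(K_-')=i\,\omega_\theta([K_-,G]),\qquad F(0)\xrightarrow{\ \ell\to\infty\ }\frac{\sigma}{2\pi}. \tag{18}
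$$

To justify the limit, note that for each vertical cut at most $C(1+t+t')^2$ pairs of terms of orders $t,t'$ overlap. Each contributes at most $C2^{-t-t'}$ and converges to its planar value. Dominated convergence then gives (3).

We next study the charge fluctuations across a single cut. Put $A=Q-K_-$, and let $\mu_\theta$ be the probability distribution of $A-\bar q$ in $\psi_\theta$. By (16) and (17), its second moment is at most $C\ell^2$.

With $\bar Q=Q-K_--K_+$, the operators $V_\pm(s)=e^{isQ}e^{-is(Q-K_\pm)}$ are supported on the supports of $K_\pm$ and satisfy

$$
e^{is(Q-K_\mp)}=V_\pm(s)\,e^{is\bar Q},\qquad e^{isQ}=V_-(s)V_+(s)\,e^{is\bar Q}.
$$

By (17) and exponential clustering, the following hold up to errors $C(1+|s|)e^{-cW}$:

$$
\begin{aligned}
\omega_\theta\big(e^{is(Q-K_\mp-\bar q)}\big)&\approx\omega_\theta(V_\pm(s)),\\
\omega_\theta\big(e^{is(Q-\bar q)}\big)&\approx\omega_\theta(V_-(s))\,\omega_\theta(V_+(s)).
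\end{aligned}\tag{19}
$$

**Lemma 5.** *There is $C_1$ such that $\mu_\theta([y-\frac12,y+\frac12])\simeq0$ whenever $|y|\ge C_1\ell$, uniformly in real $\theta$.*

*Proof.* Suppose that a measurement of $Q$ in $\psi_\theta$ gives the value $m$ with non-zero probability. The projectors $P_B$ that do not cross a cut commute with $Q$, so the normalized post-measurement vector is dark away from the cuts. By (10), its density at distance $d$ from the cuts differs from that of $\omega_\theta$ by at most $C2^{-d/r}$. Summing over $Y$ gives $|m-\bar q|\le C\ell$. Thus $Q-\bar q$ is bounded by $C\ell$ with certainty.

Let $\tilde\mu_\theta$ be the distribution of $Q-K_+-\bar q$. By Chebyshev's inequality, it gives weight at least $1/2$ to an interval $[-C_2\ell,C_2\ell]$. Choose a smooth $f\ge0$ that equals $1$ within distance $C_2\ell+1$ of $y$ and vanishes beyond distance $C_2\ell+2$, with $\int(1+|s|)|\hat f(s)|\,ds\le C\ell$. Fourier inversion and (19) give

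$$
\tfrac12\,\mu_\theta\big([y-\tfrac12,y+\tfrac12]\big)\le\int f\,d(\mu_\theta*\tilde\mu_\theta)\simeq\omega_\theta\big(f(Q-\bar q)\big).
$$

The right side is zero if $C_1$ is large. ∎

## Pumping against a bounded charge

For commuting Hamiltonians, repeated flux insertion directly overfills a finite region [13]. Here the distribution $\mu_\theta$ is instead a comb whose teeth move with the flux, and a tooth may fade as it moves. We complete the proof by showing that analyticity prevents it from fading fast enough.

*The teeth move at the rate $\sigma/2\pi$.* Let $\theta$ be real, $U=e^{2\pi iA}$ and $u=\omega_\theta(U)$. Since $e^{2\pi iQ}=1$, Eq. (19) at $s=2\pi$ gives $|u|\simeq1$. Hence $U\psi_\theta\simeq u\psi_\theta$ and $U^\dagger\psi_\theta\simeq\bar u\psi_\theta$. The terms of $u'$ that contain $\psi_\theta'$ are therefore negligible, and Duhamel's formula gives

$$
u'\simeq-iu\int_0^{2\pi}\omega_\theta\big(e^{isA}K_-'e^{-isA}\big)\,ds\simeq2\pi iFu .
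$$

In the last step we replaced $A$ by $\bar Q$, which is exact because the two cuts have disjoint neighbourhoods, and used (17).

Choose a real $\beta(0)$ with $e^{2\pi i(\beta(0)+\bar q(0))}=u(0)/|u(0)|$, and define

$$
\beta(\theta)=\beta(0)+\bar q(0)-\bar q(\theta)+\int_0^\theta F(\theta_1)\,d\theta_1 .
$$

Integrating the equation for $u$, we obtain for real $\theta=O(\ell)$

$$
\int\big|e^{2\pi i(y-\beta(\theta))}-1\big|^2\,d\mu_\theta(y)\simeq0. \tag{20}
$$

We are still free to shift $\beta(0)$ by an integer. By the second-moment bound, we can arrange that

$$
|\beta(0)|\le C\ell,\qquad\mu_0\big([\beta(0)-\tfrac12,\beta(0)+\tfrac12]\big)\ge c/\ell. \tag{21}
$$

The functions $F$ and $\bar q$ are analytic and $2\pi$-periodic. By (11), (16) and Cauchy's estimate, $|F|\le C$ for $|\mathrm{Im}\,\theta|\le\kappa\ell$. Also, $|\bar q|\le C\ell W$ in the strip of twice that width. Their non-constant Fourier coefficients are thus exponentially small in $\ell$. So $F$ is constant up to $o(1)$ on the real axis, and $\bar q$ is constant up to $o(1)$ in the narrower strip. For $|\theta|=O(\ell)$, we conclude from (18) that

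$$
|\beta(\theta)|\le C\ell\ \ \text{ if } |\mathrm{Im}\,\theta|\le\kappa\ell,\qquad
\beta(\theta)=\beta(0)+\frac{\sigma\theta}{2\pi}+o(\ell)\ \ \text{ if }\theta\in\mathbb R. \tag{22}
$$

*The weight of a tooth is nearly analytic.* Define the analytic function

$$
p(\theta)=\frac1{2\pi}\int_0^{2\pi}e^{-is\beta(\theta)}\,\omega_\theta(V_+(s))\,ds .
$$

We have $\partial_sV_+=i\,(e^{isQ}K_+e^{-isQ})V_+$, and on-site rotations preserve the weighted norm. Hence $\|V_+(s)\|_{\rm w}\le e^{s\|K_+\|_{\rm w}}$. By (11), (16) and (22),

$$
|p(\theta)|\le e^{C\ell}\qquad\text{for }|\theta|=O(\ell),\ |\mathrm{Im}\,\theta|\le\kappa\ell. \tag{23}
$$

The exponent does not involve $W$.

For real $\theta$, Eq. (19) gives $p\simeq\int g(y-\beta)\,d\mu_\theta(y)$, where $g(y)=(e^{2\pi iy}-1)/(2\pi iy)$. The function $g$ differs from the indicator of $[-\frac12,\frac12]$ by at most $|e^{2\pi iy}-1|$. By (20),

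$$
p(\theta)\simeq\mu_\theta\big([\beta(\theta)-\tfrac12,\beta(\theta)+\tfrac12]\big). \tag{24}
$$

*Proof of the theorem.* Convergence, clustering and the existence of boundary operators were established above. Suppose that $\sigma\ne0$. By (22), there is a constant $C_0$ such that $|\beta(\theta)|\ge C_1\ell$ on the segment $I=[C_0\ell,2C_0\ell]$, for all large $\ell$. Lemma 5 and (24) give $|p|\le e^{-cW}$ on $I$.

Consider the rectangle $|\mathrm{Re}\,\theta|<3C_0\ell$, $|\mathrm{Im}\,\theta|<\kappa\ell$, with $I$ removed. Its shape does not depend on $\ell$, so the harmonic measure $h>0$ of $I$, seen from $\theta=0$, is a constant. Since $\log|p|$ is subharmonic, its value at $0$ is at most the harmonic average of its boundary values. With (23), this gives

$$
\log|p(0)|\le C\ell-hcW .
$$

On the other hand, (21) and (24) give $|p(0)|\ge c/\ell$. These bounds are incompatible for large $\ell$, because $W\sim\ell^{3/2}$. Hence $\sigma=0$. ∎

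## Towards optimal dissipative preparation

The theorem also limits the cooling of intensive quantities. Suppose that the dark states are the unique ground states of a local Hamiltonian, with a gap of at least $\Delta>0$ and $\sigma\neq0$. Let $e(t)$ be the largest excess energy per site at time $t$, over all initial states and all large square tori. Choose $R=\lceil2t/c\rceil$, so that $t<\tau(R)$. Some initial state then has fidelity below $1/2$, and hence excess energy at least $\Delta/2$. For large $t$,

$$
e(t)\ge c'/t^2 .
$$

Exponential cooling, uniformly in the system size, is therefore impossible.

For a translation-invariant quadratic master equation, a damping gap implies $\tau(R)=O(\log R)$. The theorem thus contains the no-go result of Ref. [7] for Chern insulators. It extends that result to interacting dynamics and interacting targets, and from logarithmic to all sublinear preparation times. It also shows that $\sigma=0$ for every translation-invariant frustration-free ground state that can be cooled in sublinear time as in (1) and (2), which settles the question of Ref. [14] for this class.

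Neither finite range nor exact purity can be dropped. Loss and gain operators built from the band projectors have exponential tails and prepare a Chern insulator in time $O(\log R)$. Finite-range dynamics can rapidly prepare mixed states that are locally close to it [6,7].

We have not shown that the linear bound is attained. The theorem concerns the preparation time and makes no statement about the spectral gap of an interacting Lindblad generator. Its proof uses translation invariance in Lemma 4 and a definite particle number throughout, so disordered lattices and phases with only a thermal Hall response lie outside its scope.
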